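\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lh}{\operatorname{lg}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{A short proof of the super black box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved in ZFC that if a regular cardinal $\lambda$ is large enough and
not strongly inaccessible, then for many cofinalities $\kappa$ one can guess
small substructures of every relational structure on $\lambda$. We give a short
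proof of the full theorem. The argument takes place on $\lambda$ itself, and
treats successors of regulars, successors of singulars and weakly inaccessible
cardinals together. It needs no squares, scales or approachability. The one
theorem quoted is the revised GCH, which is applied once.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}

\S0\quad Introduction, pg.~\pageref{s0}.
\begin{enumerate}
\item[{}] [The theorems are stated, earlier proofs are reviewed, and the
theorems are deduced from the results of \S1 and \S2.]
\end{enumerate}

\S1\quad Super black box: a sufficient condition, pg.~\pageref{s1}.
\begin{enumerate}
\item[{}] [A bounding function on $\lambda$ (Definition \ref{bound}) and a
restriction on the number of branches of trees give a black box (Claim
\ref{main}). A black box guesses models (Claim \ref{models}) and splits into
$\lambda$ black boxes (Claim \ref{split}).]
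\end{enumerate}

\S2\quad Bounding functions on larger cardinals, pg.~\pageref{s2}.
\begin{enumerate}
\item[{}] [A bounding function is read off from a tree with fewer than
$\lambda$ nodes and $\lambda$ branches (Claim \ref{exist}). The cardinals are
then chosen in Conclusion \ref{concl}.]
\end{enumerate}

\section{Introduction}\label{s0}

Jensen's diamond predicts whole initial segments of a structure, and implies
an instance of the GCH. The weak diamond of Devlin and Shelah predicts one bit
about each initial segment. The middle diamond of \cite{Sh775}, later renamed
the super black box, predicts the restriction of the structure to a thin cofinal
set, and is provable in ZFC. Our aim is a simple proof of the main theorem of
that paper, together with its supplement.

\begin{theorem}[Shelah]\label{A}
Let $\mu$ be a strong limit cardinal with $\cf(\mu)>\aleph_0$, and let
$\lambda>\mu$ be regular and not strongly inaccessible. For all sufficiently
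large regular $\kappa<\mu$ and all nonzero cardinals $\chi<\mu$ there is a
stationary $S\subseteq S^\lambda_\kappa$ with the following property. Each
relational vocabulary $\tau$ with $|\tau|<\chi$ admits a sequence
$\langle M_\delta:\delta\in S\rangle$ such that:
\begin{enumerate}
\item[(a)] each $M_\delta$ is a $\tau$-model;
\item[(b)] its universe includes $\chi$, is cofinal in $\delta$, and has order
type $\chi\cdot\kappa$;
\item[(c)] for each $\tau$-model $M$ on $\lambda$, the set
$\{\delta\in S:M_\delta\subseteq M\}$ is stationary.
\end{enumerate}
\end{theorem}

\begin{theorem}[Shelah]\label{B}
Let $Q$ be the set of partial functions $q$ from $\lambda$ to $\lambda$ with
$\lambda^{|\dom(q)|}=\lambda$. In Theorem \ref{A} one can also attach to each
$\delta\in S$ some $q_\delta\in Q$ with $q_\delta\subseteq\delta\times\delta$,
so that:
\begin{enumerate}
\item[(d)] for each $\tau$-model $M$ on $\lambda$ and each $q\in Q$, the set
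$\{\delta\in S:M_\delta\subseteq M \text{ and } q_\delta=q\}$ is stationary.
\end{enumerate}
\end{theorem}

The proof in \cite{Sh775} first obtains a guessing sequence on a cardinal of the
form $\cf(2^\nu)$, using the revised GCH and a stationary set in the
approachability ideal. It then transfers the sequence to $\lambda$, in three
cases. Successors of regulars are handled by partial squares, successors of
singulars by squares built from scales, and weakly inaccessible cardinals by a
generalization of the Engelking--Kar\l owicz theorem. The results were
strengthened in \cite{Sh829}. Carvalho, Inamdar and Rinot \cite[\S2]{CIR} gave
an accessible account of the first step for colourings of points, again using
the revised GCH and approachability. The preprint \cite{Sh1268} returns to
$\cf(2^\nu)$ and states results there for all regular $\kappa$; we do not use it.

Here no guessing sequence is transferred. Each $\delta\in S^\lambda_\kappa$
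receives only a label $x(\delta)<\rho=\cf(2^\nu)$. We ask that, for any function
from short sequences to $\rho$, the label should stationarily often bound its
values along \emph{some} subladder of a ladder fixed in advance. Such labels
exist by one elementary submodel argument (Claim \ref{exist}). There are only
$2^\kappa$ subladders, so the right one can be guessed along with the colours
(Claim \ref{main}). This is why the ladders need no coherence.

Several ingredients are borrowed. Claim \ref{meet} is the easiest case of
\cite[Claim 1.11]{Sh775}, proved by the method of independent families
\cite{EK}. The diagonalization in Claim \ref{main} is that of
\cite[Claim 1.10]{Sh775}; as noted in \cite{CIR}, it generalizes Kunen's proof
that $\diamondsuit^-$ implies $\diamondsuit$. Testing fewer than $\lambda$
labellings on a copy of $\rho$ inside a club is an idea from \cite[\S2]{Sh775}.
The device in Claim \ref{exist} for collapsing a function to range $\rho$ is
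applied to the coordinates of a scale by Levine and Rinot \cite[\S3]{LR}. Claim
\ref{split} adapts the usual proof of Solovay's splitting theorem. What we add
is Claim \ref{exist} and the way it is combined with the diagonalization.

Beyond textbook set theory we quote only the following form of the revised GCH,
on which the original proof also relies.

\begin{fact}[{\cite[Conclusion 1.2(5)]{Sh460}}]\label{rgch}
Let $\mu_*$ be a singular strong limit cardinal and $\Lambda>\mu_*$ a cardinal.
For all sufficiently large regular $\kappa<\mu_*$, a tree with at most $\Lambda$
nodes has at most $\Lambda$ branches of length $\kappa$.
\end{fact}

\begin{notation}
Throughout, $\kappa<\lambda$ are regular uncountable cardinals and
$S^\lambda_\kappa=\{\delta<\lambda:\cf(\delta)=\kappa\}$. A \emph{ladder} on an
ordinal $\delta$ of cofinality $\kappa$ is a strictly increasing, continuous and
cofinal map $\kappa\to\delta$. We fix an arbitrary ladder $e_\delta$ on each
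$\delta\in S^\lambda_\kappa$. If $u$ is a ladder on $\kappa$, then
$e_\delta\circ u$ is again a ladder on $\delta$. We write ${}^{\kappa>}Y$ for
the set of sequences from $Y$ of length $<\kappa$, and $\lh(s)$ for the length
of $s$. The symbol $\cdot$ denotes ordinal multiplication.
\end{notation}

\begin{definition}\label{box}
Let $S\subseteq S^\lambda_\kappa$, and for $\delta\in S$ let $\eta_\delta$ be a
ladder on $\delta$ and $p_\delta\in{}^\kappa\theta$. We say that $\delta$
\emph{guesses} $f:{}^{\kappa>}\lambda\to\theta$ if
\[
f(\eta_\delta\rest\zeta)=p_\delta(\zeta)\quad\text{for all }\zeta<\kappa .
\]
The sequence $\langle(\eta_\delta,p_\delta):\delta\in S\rangle$ is a
\emph{$\theta$-box on $S$} if every such $f$ is guessed by stationarily many
$\delta\in S$.
\end{definition}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $\kappa<\mu$ be as large as Conclusion \ref{concl} requires. Given $\chi$,
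put $\theta=2^{\chi+\kappa}<\mu$. Then $S^\lambda_\kappa$ carries a
$\theta$-box. So does $S=\{\delta\in S^\lambda_\kappa:\chi\cdot\delta=\delta\}$,
which is its intersection with a club. Claim \ref{models} now gives Theorem
\ref{A}.

For Theorem \ref{B}, note that $|Q|=\lambda$ and that each $q\in Q$ has size
$<\lambda$. By Claim \ref{split} there are pairwise disjoint sets
$S_q\subseteq S$, for $q\in Q$, each carrying a $\theta$-box. Replace $S$ by
their union and apply Claim \ref{models} to each $S_q$. For $\delta\in S_q$ put
$q_\delta=q$ if $q\subseteq\delta\times\delta$, and $q_\delta=\{(0,0)\}$
otherwise.
\end{proof}

\section{Super black box: a sufficient condition}\label{s1}

\begin{definition}\label{bound}
Let $\rho$ be a regular cardinal. A function $x:\lambda\to\rho$ is a
\emph{$\rho$-bound for $S^\lambda_\kappa$} if for every
$G:{}^{\kappa>}\lambda\to\rho$ there are stationarily many
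$\delta\in S^\lambda_\kappa$ such that, for some ladder $u$ on $\kappa$,
\[
G\big((e_\delta\circ u)\rest\zeta\big)<x(\delta)\quad\text{for all }\zeta<\kappa .
\]
\end{definition}

\begin{claim}\label{meet}
Let $\Theta,\nu$ be infinite cardinals with $\nu^\Theta=\nu$, and let
$\mathcal F\subseteq{}^\nu\Theta$ have size $<2^\nu$. Then some
$z\in{}^\nu\Theta$ agrees with each member of $\mathcal F$ in at least one place.
\end{claim}

\begin{proof}
There are exactly $\nu$ pairs $(a,\bar t)$ in which $a\in[\nu]^{\le\Theta}$ and
$\bar t=\langle t_\iota:\iota<\Theta\rangle$ is a sequence of subsets of $a$.
Use the set of these pairs, in place of $\nu$, as the domain of our functions.
For $A\subseteq\nu$ let $z_A(a,\bar t)$ be the least $\iota$ with
$A\cap a=t_\iota$, or $0$ if there is none.

Given distinct sets $A_\iota\subseteq\nu$ for $\iota<\Theta$, choose
$a\in[\nu]^{\le\Theta}$ so that the traces $t_\iota=A_\iota\cap a$ are distinct.
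Then $z_{A_\iota}(a,\bar t)=\iota$ for all $\iota$, so any $g\in\mathcal F$
agrees at $(a,\bar t)$ with some $z_{A_\iota}$. Thus for each $g\in\mathcal F$
there are fewer than $\Theta$ sets $A$ such that $z_A$ differs from $g$
everywhere. Since $|\mathcal F|+\Theta<2^\nu$, some $z_A$ is as required.
\end{proof}

\begin{claim}[Main claim]\label{main}
There is a $\theta$-box on $S^\lambda_\kappa$, provided that:
\begin{enumerate}
\item[(a)] $\theta\ge2$, and $\nu$ is infinite with $\nu^\Theta=\nu$, where
$\Theta=\theta^\kappa$;
\item[(b)] $\rho=\cf(2^\nu)<\lambda$, and there is a $\rho$-bound $x$ for
$S^\lambda_\kappa$;
\item[(c)] every tree with $<2^\nu$ nodes has $<2^\nu$ branches of length
$\kappa$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $Y={}^\nu\theta$. The set ${}^{\kappa>}Y$ has size $2^\nu$, so it is the
union of an increasing sequence $\langle W_j:j<\rho\rangle$ of sets of size
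$<2^\nu$. Put
\[
B_j=\{b\in{}^\kappa Y: b\rest\zeta\in W_j\text{ for all }\zeta<\kappa\}.
\]
The proper initial segments of members of $B_j$ form a tree contained in $W_j$,
so $|B_j|<2^\nu$ by (c). For $b\in{}^\kappa Y$ and $\varepsilon<\nu$ write
$b^\varepsilon=\langle b(\zeta)(\varepsilon):\zeta<\kappa\rangle
\in{}^\kappa\theta$.

Let $P$ be the set of pairs $(u,p)$ with $u$ a ladder on $\kappa$ and
$p\in{}^\kappa\theta$, so $|P|=\Theta$. For each $j<\rho$, apply Claim
\ref{meet} to the functions $\varepsilon\mapsto(u,b^\varepsilon)$, where $u$ is
a ladder on $\kappa$ and $b\in B_j$. There are fewer than $2^\nu$ of them, so we
get $z_j:\nu\to P$ such that:
\begin{enumerate}
\item[$(*)$] for every ladder $u$ on $\kappa$ and every $b\in B_j$ there is
$\varepsilon<\nu$ with $z_j(\varepsilon)=(u,b^\varepsilon)$.
\end{enumerate}
Each $\varepsilon<\nu$ now gives a candidate for a box: for
$\delta\in S^\lambda_\kappa$ let
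\[
(\eta^\varepsilon_\delta,p^\varepsilon_\delta)=(e_\delta\circ u,\ p),
\qquad\text{where }(u,p)=z_{x(\delta)}(\varepsilon).
\]
Suppose that all candidates fail. For each $\varepsilon$ choose
$f_\varepsilon:{}^{\kappa>}\lambda\to\theta$ and a club $E_\varepsilon$ such
that, in the $\varepsilon$-th candidate, no $\delta\in E_\varepsilon$ guesses
$f_\varepsilon$. For $s\in{}^{\kappa>}\lambda$ define
\[
F(s)=\langle f_\varepsilon(s):\varepsilon<\nu\rangle\in Y,\qquad
G(s)=\min\{j<\rho:\langle F(s\rest\zeta):\zeta<\lh(s)\rangle\in W_j\}.
\]
As $\nu<\rho<\lambda$, the set $\bigcap_{\varepsilon<\nu}E_\varepsilon$ is a
club. Choose $\delta$ in it and a ladder $u$ as in Definition \ref{bound} for
$G$. Put $\eta=e_\delta\circ u$ and
$b=\langle F(\eta\rest\zeta):\zeta<\kappa\rangle$. For every $\zeta<\kappa$ we
have $b\rest\zeta\in W_{G(\eta\rest\zeta)}\subseteq W_{x(\delta)}$, so
$b\in B_{x(\delta)}$. By $(*)$ there is $\varepsilon$ with
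$z_{x(\delta)}(\varepsilon)=(u,b^\varepsilon)$. Then
$\eta^\varepsilon_\delta=\eta$, and
$p^\varepsilon_\delta(\zeta)=b^\varepsilon(\zeta)=f_\varepsilon(\eta\rest\zeta)$
for all $\zeta<\kappa$. This contradicts $\delta\in E_\varepsilon$.
\end{proof}

The next claim is a matter of coding. The one after it is needed only for
Theorem \ref{B}.

\begin{claim}\label{models}
Assume that $0<\chi<\lambda$, that $\theta=2^{\chi+\kappa}$, and that
$S\subseteq S^\lambda_\kappa$ carries a $\theta$-box and satisfies
$\chi\cdot\delta=\delta$ for all $\delta\in S$. Then each relational $\tau$ with
$|\tau|<\chi$ admits a sequence $\langle M_\delta:\delta\in S\rangle$ satisfying
(a)--(c) of Theorem \ref{A}.
\end{claim}

\begin{proof}
Let $\langle(\eta_\delta,p_\delta):\delta\in S\rangle$ be the box. For a
strictly increasing sequence $s$ from $\lambda$ of length $\le\kappa$, let
$\pi_s$ be the increasing enumeration of
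\[
U_s=\chi\cup\{\chi\cdot(1+\alpha)+\iota:\alpha\in\ran(s),\ \iota<\chi\}.
\]
Its domain is $\chi\cdot(1+\lh(s))$. For $\delta\in S$, the set
$U_{\eta_\delta}$ is as clause (b) demands, and $\pi_{\eta_\delta}$ is the
increasing union of the maps $\pi_{\eta_\delta\rest\zeta}$ for $\zeta<\kappa$.

There are at most $\theta$ many $\tau$-models whose universe is an ordinal below
$\chi\cdot\kappa$, so we may regard them as colours. Let $M_\delta$ be the
$\tau$-model on $U_{\eta_\delta}$ such that, for every $\zeta<\kappa$, the map
$\pi_{\eta_\delta\rest\zeta}$ embeds $p_\delta(\zeta)$ into $M_\delta$. There is
at most one such model, because every finite subset of $U_{\eta_\delta}$ lies in
some $U_{\eta_\delta\rest\zeta}$. If there is none, let $M_\delta$ be any
$\tau$-model on $U_{\eta_\delta}$.

Given $M$ and a strictly increasing $s\in{}^{\kappa>}\lambda$, let $f(s)$ be the
model on $\dom(\pi_s)$ which makes $\pi_s$ an embedding into $M$. Define $f$
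arbitrarily on other sequences. Whenever $\delta$ guesses $f$, uniqueness gives
$M_\delta=M\rest U_{\eta_\delta}$.
\end{proof}

\begin{claim}\label{split}
If $S\subseteq S^\lambda_\kappa$ carries a $\theta$-box, then so do $\lambda$
pairwise disjoint subsets of $S$.
\end{claim}

\begin{proof}
Let $\langle(\eta_\delta,p_\delta):\delta\in S\rangle$ be the box. For
$\zeta<\kappa$ and $\alpha<\lambda$ put
$S_{\zeta,\alpha}=\{\delta\in S:\eta_\delta(\zeta)=\alpha\}$. Call
$(\zeta,\alpha)$ \emph{good} if the shifted sequences
$\iota\mapsto\eta_\delta(\zeta+1+\iota)$ and
$\iota\mapsto p_\delta(\zeta+1+\iota)$ form a $\theta$-box on
$S_{\zeta,\alpha}$. It is enough to find good pairs with arbitrarily large
$\alpha$, since then $\lambda$ of them have the same $\zeta$.

Suppose that no pair with $\alpha\ge\alpha_*$ is good, as witnessed by functions
$f_{\zeta,\alpha}$ and clubs $E_{\zeta,\alpha}$. If
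$s=t^\frown\langle\alpha\rangle^\frown s'$, where $\alpha$ is the first entry of
$s$ that is $\ge\alpha_*$, put $f(s)=f_{\lh(t),\alpha}(s')$. If there is no such
entry, put $f(s)=0$. Taking a diagonal intersection, find $\delta>\alpha_*$ in
$S$ which guesses $f$ and lies in $E_{\zeta,\alpha}$ for all $\zeta<\kappa$ and
$\alpha\in[\alpha_*,\delta)$. Let $\zeta$ be least with
$\alpha=\eta_\delta(\zeta)\ge\alpha_*$. Then
$\delta\in S_{\zeta,\alpha}\cap E_{\zeta,\alpha}$, and with the shifted
sequences it guesses $f_{\zeta,\alpha}$. This is a contradiction.
\end{proof}

\section{Bounding functions on larger cardinals}\label{s2}

It remains to produce $\rho$-bounds and to choose $\nu$.

\begin{claim}\label{exist}
There is a $\rho$-bound for $S^\lambda_\kappa$, provided that:
\begin{enumerate}
\item[(a)] $\rho$ is regular, $2^\kappa<\rho$ and $2^\rho<\lambda$;
\item[(b)] the least cardinal $\sigma$ with $2^\sigma\ge\lambda$ is smaller than
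$\lambda$;
\item[(c)] $\cf(\sigma)<\kappa$ or $\cf(\sigma)>\rho$.
\end{enumerate}
\end{claim}

\begin{proof}
\underline{Stage A}: The candidates.

Since $\sigma$ is minimal and $\lambda$ is regular, the tree ${}^{\sigma>}2$ has
some cardinality $\partial<\lambda$. Number its nodes by the ordinals below
$\partial$. Fix distinct $r_\alpha\in{}^\sigma2$ for $\alpha<\lambda$, and for
$\xi<\sigma$ let $y_\xi(\alpha)<\partial$ be the number of $r_\alpha\rest\xi$.

Let $\Gamma$ be the set of limit ordinals $\gamma\le\partial$ with
$\cf(\gamma)\le\rho$. For $\gamma\in\Gamma$ fix a map $d_\gamma:\rho\to\gamma$
with cofinal range. For $\xi<\sigma$ and $\gamma\in\Gamma$ define
$x_{\xi,\gamma}:\lambda\to\rho$ by
\[
x_{\xi,\gamma}(\alpha)=\min\{j<\rho:d_\gamma(j)\ge y_\xi(\alpha)\}
\]
if $y_\xi(\alpha)<\gamma$, and $x_{\xi,\gamma}(\alpha)=0$ otherwise. Suppose
that none of these functions is a $\rho$-bound. For each $(\xi,\gamma)$ choose a
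function $G_{\xi,\gamma}$ and a club witnessing this. There are fewer than
$\lambda$ of these clubs, so their intersection $E$ is a club.

\underline{Stage B}: A copy of $\rho$ inside $E$.

There are a strictly increasing continuous $h:\rho\to E$ and a set
$X\subseteq\sigma$ of size $<\kappa$ such that:
\begin{enumerate}
\item[$(*)_1$] for each $i<\rho$ of cofinality $\kappa$ there is $\xi\in X$ with
$y_\xi(h(i))\ne y_\xi(h(j))$ for all $j<i$.
\end{enumerate}
[Why? If $\cf(\sigma)>\rho$, take any $h$, and let $X=\{\xi\}$, where
$\xi<\sigma$ is so large that the sequences $r_{h(j)}\rest\xi$, for $j<\rho$,
are distinct.

If $\cf(\sigma)<\kappa$, let $X$ be cofinal in $\sigma$ and of size
$\cf(\sigma)$. We choose $h$ by recursion. Given $h\rest(j+1)$, put
\[
A_j=\{\alpha<\lambda:(\forall\xi\in X)(\exists j'\le j)\
y_\xi(\alpha)=y_\xi(h(j'))\}.
\]
An ordinal $\alpha$ is determined by $\langle y_\xi(\alpha):\xi\in X\rangle$, so
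$|A_j|\le\rho^\kappa<\lambda$. Choose $h(j+1)\in E$ above all members of $A_j$,
one of which is $h(j)$. If $(*)_1$ failed at $i$, then $|X|<\cf(i)$ would give
$j<i$ with $h(i)\in A_j$. So $h(i)<h(j+1)$, which is impossible.]

\underline{Stage C}: The ordinal $\delta$ and its ladder.

Let $\Omega$ be a large regular cardinal. Choose an increasing continuous chain
$\langle N_\zeta:\zeta\le\kappa\rangle$ of elementary submodels of
$(H(\Omega),\in)$, each of size $<\rho$, such that:
\begin{itemize}
\item $N_0$ contains $\rho,\partial,h,X$ and the sequences
$\langle y_\xi\rangle$, $\langle d_\gamma\rangle$,
$\langle G_{\xi,\gamma}\rangle$;
\item $i_\zeta=N_\zeta\cap\rho$ is an ordinal;
\item $\langle N_{\zeta'}:\zeta'\le\zeta\rangle\in N_{\zeta+1}$ for
$\zeta<\kappa$.
\end{itemize}
Put $N=N_\kappa$, $i=i_\kappa$ and $\delta=h(i)$. As $N\cap\rho$ is an ordinal,
every member of $N$ of size $<\rho$ is a subset of $N$. In particular
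$X\subseteq N$.

The sequence $\langle i_\zeta:\zeta\le\kappa\rangle$ is strictly increasing and
continuous. Hence $\cf(i)=\kappa$, $\delta\in E\cap S^\lambda_\kappa$, and
$c=\{h(i_\zeta):\zeta<\kappa\}$ is a club of $\delta$. Each proper initial
segment of $c$ belongs to $N$, and so do all its subsets, because
$2^\kappa<\rho$. Since $\kappa$ is uncountable, $c\cap\ran(e_\delta)$ is a club
of $\delta$. Its increasing enumeration has the form $\eta=e_\delta\circ u$ for
a ladder $u$ on $\kappa$, and $\eta\rest\zeta\in N$ for all $\zeta<\kappa$.
Therefore:
\begin{enumerate}
\item[$(*)_2$] if $\xi\in\sigma\cap N$, $\gamma\in\Gamma\cap N$ and
$\zeta<\kappa$, then $G_{\xi,\gamma}(\eta\rest\zeta)\in N\cap\rho=i$.
\end{enumerate}

\underline{Stage D}: A candidate which succeeds at $\delta$.

Take $\xi\in X$ as in $(*)_1$ for $i$, and put $\beta=y_\xi(\delta)$. The least
$j$ with $y_\xi(h(j))=\beta$ is $i$, and $i\notin N$, so $\beta\notin N$. Let
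$\gamma$ be the least ordinal of $N$ above $\beta$. Then $\gamma\le\partial$ and
$N\cap\gamma\subseteq\beta$.

The set $A=\gamma\cap\ran(y_\xi\circ h)$ belongs to $N$ and contains $\beta$.
So $\sup A\in N$ and $\beta\le\sup A\le\gamma$, which forces $\sup A=\gamma$.
As $|A|\le\rho$, it follows that $\gamma\in\Gamma$. For every $j<i$ we have
$d_\gamma(j)\in N\cap\gamma\subseteq\beta$, and hence
$x_{\xi,\gamma}(\delta)\ge i$.

By $(*)_2$ we get $G_{\xi,\gamma}(\eta\rest\zeta)<x_{\xi,\gamma}(\delta)$ for
all $\zeta<\kappa$. This contradicts $\delta\in E$.
\end{proof}

\begin{conclusion}\label{concl}
Let $\mu$ and $\lambda$ be as in Theorem \ref{A}. For all sufficiently large
regular $\kappa<\mu$ and all cardinals $\theta$ with $2\le\theta<\mu$, there is
a $\theta$-box on $S^\lambda_\kappa$.
\end{conclusion}

\begin{proof}
Let $\sigma$ be least with $2^\sigma\ge\lambda$. Then $\sigma<\lambda$, since
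$\lambda$ is not strongly inaccessible. Suppose that the conclusion fails.
Choose by recursion regular uncountable $\kappa_n<\mu$ and cardinals
$\theta_n\in[2,\mu)$, for $n<\omega$, such that:
\begin{itemize}
\item there is no $\theta_n$-box on $S^\lambda_{\kappa_n}$;
\item $\kappa_{n+1}>\theta_n^{\kappa_n}$;
\item if $\cf(\sigma)<\mu$, then $\kappa_0>\cf(\sigma)$.
\end{itemize}
Then $\mu_*=\sup_n\kappa_n$ is a singular strong limit cardinal, and
$\mu_*<\mu$ because $\cf(\mu)>\aleph_0$. Put $\nu=2^{\mu_*}$ and
$\rho=\cf(2^\nu)$.

For every $n$ we have $2^{\kappa_n}\le\nu<\rho$ and $2^\rho<\mu<\lambda$, and
$\cf(\sigma)$ is either $<\kappa_n$ or $\ge\mu$. So Claim \ref{exist} gives a
$\rho$-bound for $S^\lambda_{\kappa_n}$. Also $\nu^{\mu_*}=\nu$ and
$\theta_n^{\kappa_n}<\mu_*$. Thus clauses (a) and (b) of Claim \ref{main} hold
for $(\kappa_n,\theta_n)$, and clause (c) must fail. That is, some tree $T_n$
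with fewer than $2^\nu$ nodes has at least $2^\nu$ branches of length
$\kappa_n$.

Let $\Lambda=\nu+\sup_n|T_n|$. Since $\cf(2^\nu)>\aleph_0$, we have
$\mu_*<\Lambda<2^\nu$. For large $n$, the tree $T_n$ contradicts Fact
\ref{rgch}.
\end{proof}

\begin{remark}
1) The sets $\ran(\eta_\delta)$ are clubs of order type $\kappa$. Given
$g:\lambda\to\theta$, take $f$ with $f(s^\frown\langle\alpha\rangle)=g(\alpha)$.
If $\delta$ guesses $f$, then $p_\delta$ determines $g\rest\ran(\eta_\delta)$.
So Conclusion \ref{concl} also gives the version of the principle for colourings
of points and closed ladders.

2) That $\lambda$ is not strongly inaccessible is used only in Stage A of Claim
\ref{exist}, to have fewer than $\lambda$ candidates. The proof does not answer
the question about strongly inaccessible cardinals in \cite[\S2]{Sh775}.
\end{remark}

\section{Glossary}

\S0 \underline{Introduction}:
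\begin{itemize}
\item Theorems \ref{A}, \ref{B}: the super black box and its supplement.
\item Fact \ref{rgch}: the revised GCH, for trees.
\item Definition \ref{box}: $\theta$-boxes.
\end{itemize}

\S1 \underline{Super black box: a sufficient condition}:
\begin{itemize}
\item Definition \ref{bound}: $\rho$-bounds.
\item Claim \ref{meet}: one function meeting fewer than $2^\nu$ given functions.
\item Claim \ref{main}: from a $\rho$-bound to a $\theta$-box.
\item Claims \ref{models}, \ref{split}: guessing models; splitting a box.
\end{itemize}

\S2 \underline{Bounding functions on larger cardinals}:
\begin{itemize}
\item Claim \ref{exist}: existence of $\rho$-bounds.
\item Conclusion \ref{concl}: $\theta$-boxes for all large $\kappa<\mu$.
\end{itemize}

\end{document}
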